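# A short proof of the $C^1$ convergence of $p$-harmonic potentials in convex rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Zhang and Zhou proved that the $\infty$-harmonic potential of a convex ring in $\mathbb R^n$ is $C^1$, has no critical points, and is the $C^1_{\rm loc}$ limit of the $p$-harmonic potentials. Their proof rests on the Evans–Smart theorem that $\infty$-harmonic functions are everywhere differentiable. We give a short proof that needs neither that theorem nor any viscosity argument. It comes from one tangent-line inequality in Hadamard's three spheres theorem. As a by-product, the potential is twice differentiable almost everywhere in every dimension, which was known in the plane.

## 1. Introduction

Let $n\ge2$, let $G\subset\mathbb R^n$ be a bounded convex domain, and let $K\subset G$ be a nonempty compact convex set. No smoothness is assumed, and $K$ may be a single point. Put $\Omega=G\setminus K$.

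For $n<p<\infty$, let $u_p\in C(\overline\Omega)$ be the weak solution of
$$
\operatorname{div}(|Du_p|^{p-2}Du_p)=0\ \text{ in }\Omega,\qquad u_p=0\ \text{ on }\partial G,\qquad u_p=1\ \text{ on }\partial K .
$$
Let $u$ be the $\infty$-harmonic function with the same boundary values. Extend these functions continuously to $\mathbb R^n$, by $1$ on $K$ and by $0$ outside $G$.

**Theorem 1** (Peng–Zhang–Zhou [PZZ, Theorem 1.1]). *We have $u\in C^1(\Omega)$ and $Du\ne0$ in $\Omega$, and $Du_p\to Du$ locally uniformly in $\Omega$ as $p\to\infty$. Consequently $\{u=t\}$ is a $C^1$ hypersurface for every $t\in(0,1)$.*

### Previous results

In the plane, $\infty$-harmonic functions are $C^1$ by Savin [S] and $C^{1,\alpha}$ by Evans and Savin [ESa]. Xu [X] recently obtained $C^{1,1/3}$ regularity in the plane, together with $C^1$ convergence of the $p$-harmonic approximations.

In every dimension, blow-ups of $\infty$-harmonic functions are linear. This is an elementary result of Crandall, Evans and Gariepy [CEG, CE]. Uniqueness of the blow-up, that is, everywhere differentiability, is much harder and was proved ten years later by Evans and Smart [ESm]. A recent preprint of OpenAI [O] obtains $C^{1,\alpha}$ estimates for $n\ge3$ by a long compactness and Liouville argument. Its theorem does not address the convergence of $Du_p$.

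For planar convex rings, Lindgren and Lindqvist [LL] proved that $|Du_p|\to|Du|$ locally uniformly, and left open the same question for $Du_p$. Theorem 1 answered it.

The proof in [PZZ, §§2–5] is the only one I know of the full theorem. It starts from the Evans–Smart theorem and shows that the level sets of $u$ have unique supporting hyperplanes. It then proves separately the continuity of the direction and of the length of $Du$. Finally it repeats both arguments for $Du_p$, using Lewis's inequality $\Delta u_p\le0$ to make $u_p$ an $\infty$-subsolution.

### What is new

We show that every cluster point of the gradients $Du_p$ satisfies one relation, (4) below, which contains no derivative of $u$. The relation passes to blow-ups, and for a linear function it determines the slope. So a single linear blow-up, along a single sequence of scales, identifies all the cluster points.

Differentiability of $u$, continuity of $Du$ and convergence of $Du_p$ then follow in one step. We do not need the Evans–Smart theorem, the analysis of the level sets of $u$, or any second derivative of $u_p$. The existence of a linear blow-up is reproved in a few lines.

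The exterior ball in Lemma 2 is taken from [PZZ, Lemma 4.1], where it gives a lower bound for the gradient. Here we both shrink and enlarge it, which captures the whole gradient vector. A linear blow-up is also paired with a stability estimate in [O, §§2–3]. There the estimate concerns $\infty$-harmonic functions and comes from the theorem of sums.

Section 2 is the complete proof of Theorem 1. Section 3 is not needed for it, and draws a further consequence from (4).

**Theorem 2.** *In every dimension, $Du$ is differentiable almost everywhere in $\Omega$.*

For $n=2$ this is contained in [PZZ, Theorem 1.6]. For $n\ge3$ it appears to be new. It answers the first part of [PZZ, Question 1.3] for all convex rings.

### Background

The proof of Theorem 1 uses three classical facts, all of which are also used in [PZZ].

* **(A)** For fixed $p$, $p$-harmonic functions are $C^1$ and satisfy the comparison principle and the strong maximum principle (see [Li]). In particular $0<u_p<1$ in $\Omega$.
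* **(B)** For fixed $p$, the sets $\{u_p>t\}$, $0\le t<1$, are convex (Lewis [Le]).
* **(C)** $u_p\to u$ uniformly as $p\to\infty$ ([BDM], [J]).

In (B), the case where $K$ has empty interior follows from the other case. Indeed, let $u_p^\delta$ be the potential of $G\setminus K_\delta$, where $K_\delta$ is the closed $\delta$-neighbourhood of $K$. Comparison gives $(\min_{K_\delta}u_p)\,u_p^\delta\le u_p\le u_p^\delta$, so $u_p^\delta\to u_p$ uniformly as $\delta\to0$.

We use nothing about $u$ except (C).

## 2. Proof of Theorem 1

All balls $B(z,\rho)$ are closed, with $B(z,0)=\{z\}$. Write
$$
M_v(z,\rho)=\max_{B(z,\rho)}v,\qquad \beta=\frac{p-n}{p-1}\in(0,1).
$$
The function $y\mapsto|y-z|^\beta$ is $p$-harmonic for $y\neq z$, and $\beta\to1$ as $p\to\infty$.

**Lemma 1** (Hadamard's three spheres theorem). *Suppose that $v=u_p$ and $B(z,R)\cap K=\emptyset$, or that $v=-u_p$ and $B(z,R)\subset\Omega$. Then $M_v(z,\rho)$ is a convex function of $\rho^\beta$ for $0\le\rho\le R$.*

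*Proof.* Let $0\le s<t\le R$ and $U=\{s<|y-z|<t\}$. Choose $A\in\mathbb R$ and $C\ge0$ such that $A+C\rho^\beta=M_v(z,\rho)$ for $\rho=s$ and $\rho=t$. Then $v\le\phi:=A+C|y-z|^\beta$ on $\partial U$. The set $\overline U\setminus\Omega$ can be nonempty only in the first case, and there $v=0\le\phi$. Comparison in $U\cap\Omega$ gives $v\le\phi$ on $\overline U$. Hence $M_v(z,\rho)\le A+C\rho^\beta$ for $s\le\rho\le t$. ∎

Letting $p\to\infty$, we obtain:
$$
M_u(z,\cdot)\text{ and }M_{-u}(z,\cdot)\text{ are convex on }[0,R]\text{ whenever }B(z,R)\subset\Omega. \tag{1}
$$

**Lemma 2** (the tangent-line inequality). *Let $x\in\Omega$. We can write $Du_p(x)=\lambda e$, with $\lambda\ge0$ and $|e|=1$, so that*
$$
\frac{M_{u_p}(x-re,\,tr)-u_p(x)}{r}\ \ge\ \lambda\,\frac{t^\beta-1}{\beta},\qquad\text{with equality at }t=1. \tag{2}
$$
*This holds for $0\le t\le1$ and all $r>0$, and for $0\le t\le2$ if $0<3r<\operatorname{dist}(x,K)$.*

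*Proof.* The open convex set $\{u_p>u_p(x)\}$ contains $K$ but not $x$. So it is disjoint from some half-space $H=\{y:(y-x)\cdot e\le0\}$ with $|e|=1$. Since $x$ maximizes $u_p$ on $H$, we have $Du_p(x)=\lambda e$ with $\lambda\ge0$.

Put $z=x-re$. Then $x\in B(z,r)\subset H$. Therefore $\operatorname{dist}(z,K)>r$, and
$$
M_{u_p}(z,tr)\ge u_p(z+tre),\qquad\text{with both sides equal to }u_p(x)\text{ at }t=1.
$$
Regard both sides as functions of $\sigma=t^\beta$. By Lemma 1, the left side is convex as long as $tr<\operatorname{dist}(z,K)$. This covers both stated ranges and a neighbourhood of $\sigma=1$. The right side has derivative $\lambda r/\beta$ at $\sigma=1$. Because it touches the convex function from below there, $\lambda r/\beta$ lies between the one-sided derivatives of that function. It is thus the slope of a supporting line, which is (2). ∎

In (2), take first $t=0$ and $r=\operatorname{diam}G$, so that $u_p(x-re)=0$. Then take $t=2$ and $3r\uparrow\operatorname{dist}(x,K)$, and use $(2^\beta-1)/\beta\ge\log2$. This gives
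$$
\frac{\beta\,u_p(x)}{\operatorname{diam}G}\le|Du_p(x)|\le\frac{5}{\operatorname{dist}(x,K)}. \tag{3}
$$
In particular $u$ is locally Lipschitz in $\Omega$.

The next lemma and its argument are due to Crandall, Evans and Gariepy [CEG, CE].

**Lemma 3** (one linear blow-up). *Let $x\in\Omega$ and $w_r(y)=(u(x+ry)-u(x))/r$. There are $a\in\mathbb R^n$ and $r_k\downarrow0$ such that $w_{r_k}(y)\to a\cdot y$ locally uniformly in $\mathbb R^n$.*

*Proof.* Let $L=\lim_{\delta\downarrow0}\operatorname{Lip}(u,B(x,\delta))$. Choose $y_i\ne z_i$, both tending to $x$, with $(u(y_i)-u(z_i))/|y_i-z_i|\to L$. For small fixed $R>0$ and large $i$, (1) gives
$$
\frac{u(y_i)-u(z_i)}{|y_i-z_i|}\le\frac{M_u(z_i,R)-u(z_i)}{R}.
$$
Hence $\max_{B(x,R)}u\ge u(x)+LR$. The same argument for $-u$ gives $\min_{B(x,R)}u\le u(x)-LR$.

By Arzelà–Ascoli, some sequence $w_{r_k}$ with $r_k\downarrow0$ converges locally uniformly to an $L$-Lipschitz function $w$ with $w(0)=0$. If $L=0$, take $a=0$. Otherwise, for every $R>0$, the ball $B(0,R)$ contains a point where $w\ge LR$ and a point where $w\le-LR$. These points are at least $2R$ apart, so they are $R\omega_R$ and $-R\omega_R$ for a unit vector $\omega_R$. The Lipschitz bound now gives, for every $y$,
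$$
L\big(R-|y-R\omega_R|\big)\le w(y)\le L\big(|y+R\omega_R|-R\big).
$$
Let $R\to\infty$ along a sequence with $\omega_R\to\omega$. Both bounds tend to $L\omega\cdot y$, so we take $a=L\omega$. ∎

**Proof of Theorem 1.** Fix $x\in\Omega$, and fix $a$ and $r_k$ as in Lemma 3.

*Claim: if $x_j\to x$ and $p_j\to\infty$, then $Du_{p_j}(x_j)\to a$.*

Write $Du_{p_j}(x_j)=\lambda_je_j$ as in Lemma 2. The $\lambda_j$ are bounded by (3). So it suffices to show that $\lambda e=a$ whenever $(\lambda_j,e_j)\to(\lambda,e)$ along a subsequence. By (C) we can pass to the limit in (2). For $0\le t\le2$ and $0<3r<\operatorname{dist}(x,K)$ we get
$$
\frac{M_u(x-re,\,tr)-u(x)}{r}\ \ge\ \lambda(t-1),\qquad\text{with equality at }t=1. \tag{4}
$$
The left side equals $\max_{B(-e,t)}w_r$. Taking $r=r_k\to0$ gives
$$
t|a|-a\cdot e\ \ge\ \lambda(t-1)\quad\text{for }0\le t\le2,\qquad\text{with equality at }t=1 .
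$$
Two ordered affine functions of $t$ that agree at an interior point are identical. Thus $|a|=\lambda=a\cdot e$, and so $|a-\lambda e|^2=0$. This proves the claim.

It follows that $Du_p$ is uniformly Cauchy on compact subsets of $\Omega$ as $p\to\infty$. Otherwise there would be $x_j\to x\in\Omega$ and $p_j,q_j\to\infty$ with $|Du_{p_j}(x_j)-Du_{q_j}(x_j)|$ bounded away from zero, contrary to the claim. Since $u_p\in C^1(\Omega)$ and $u_p\to u$, we conclude that $u\in C^1(\Omega)$ and $Du_p\to Du$ locally uniformly.

By (3), $|Du|\ge u/\operatorname{diam}G$, so it remains to check that $u>0$ in $G$. Suppose that $u(x)=0$ for some $x\in G$, and take $R>0$ with $B(x,2R)\subset\Omega$. For $z\in B(x,R/2)$, the convex function $M_{-u}(z,\cdot)\le0$ on $[0,R]$ vanishes at $R/2$. It therefore vanishes identically, and $u(z)=0$. So $\{u=0\}\cap G$ is open and closed in $G$. It misses $K$, hence it is empty.

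Thus $Du\ne0$ in $\Omega$. The statement on level sets follows from the implicit function theorem. ∎

## 3. Proof of Theorem 2

If $u$ is only close to an affine function, (4) gives the following estimate.

**Lemma 4.** *Let $\ell$ be affine, $f=u-\ell$, and $B(x,R)\subset\Omega$. Then*
$$
|Df(x)|\le\frac{24}{R}\max_{B(x,R)}|f| \tag{5}
$$
*and*
$$
\max_{B(x,R/4)}|Df|\le\frac{C_n}{R^{n+1}}\int_{B(x,R)}|f|. \tag{6}
$$

*Proof.* Write $Du(x)=\lambda e$ with $\lambda>0$ and $|e|=1$. Then (4) holds. Letting $p\to\infty$ in the first paragraph of the proof of Lemma 2 also gives
$$
u(y)\le u(x)\quad\text{whenever }(y-x)\cdot e\le0. \tag{7}
$$
Write $a=D\ell=se+b$ with $b\perp e$. Put $r=R/3$ and $\varepsilon=\frac2r\max_{B(x,R)}|f|$. Then
$$
|u(y)-u(x)-a\cdot(y-x)|\le\varepsilon r\quad\text{on }B(x,3r).
$$
If $b\neq0$, applying (7) at $y=x+rb/|b|$ gives $|b|\le\varepsilon$. Next, the left side of (4) is within $\varepsilon$ of $t|a|-s$. The choices $t=0,1,2$ give, in turn,
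$$
\lambda\ge s-\varepsilon,\qquad |a|\le s+\varepsilon,\qquad \lambda\le2|a|-s+\varepsilon\le s+3\varepsilon .
$$
Hence $|\lambda e-a|\le|\lambda-s|+|b|\le4\varepsilon$, which is (5).

Estimate (6) follows by a standard interpolation argument. Assume $f\not\equiv0$ on $B(x,R)$. Let $y_0$ maximize $(R-|y-x|)^n|f(y)|$ on this ball, and put $d=R-|y_0-x|$ and $m=|f(y_0)|$. Then $|f|\le2^nm$ on $B(y_0,d/2)$. By (5), $|Df|\le96\cdot2^nm/d$ on $B(y_0,d/4)$. Thus $|f|\ge m/2$ on $B(y_0,2^{-n}d/192)$, and so
$$
(R/2)^n\max_{B(x,R/2)}|f|\le d^nm\le C_n\int_{B(x,R)}|f|.
$$
Now apply (5), with radius $R/4$, at each point of $B(x,R/4)$. ∎

**Proof of Theorem 2.** We first recall Lewis's observation that $\Delta u_p\le0$. Since $Du_p\ne0$ by (3), $u_p$ is smooth in $\Omega$. Let $x$ and $e$ be as in Lemma 2, and let $T$ be the trace of $D^2u_p(x)$ on $e^\perp$. Then $T\le0$, because $x$ maximizes $u_p$ on $x+e^\perp$. The equation at $x$ reads $(p-1)\partial_{ee}u_p+T=0$. Hence $\Delta u_p(x)=\frac{p-2}{p-1}T\le0$.

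By (C), $-\Delta u$ is a nonnegative distribution in $\Omega$, and therefore a locally finite measure. We now use a theorem of Alberti, Bianchini and Crippa ([ABC]; see also [APR]): *if the Laplacian of a function is a locally finite measure, then its gradient is differentiable in the $L^1$ sense at almost every point.* In particular, for almost every $x\in\Omega$,
$$
\int_{B(x,R)}|Du-Du(x)|=O(R^{n+1})\qquad\text{as }R\to0 .
$$
Fix such an $x$. Choose $\ell$ with $D\ell=Du(x)$ so that $u-\ell$ has mean zero on $B(x,R)$. Then (6) and Poincaré's inequality give
$$
\max_{B(x,R/4)}|Du-Du(x)|\le\frac{C_n}{R^n}\int_{B(x,R)}|Du-Du(x)|=O(R).
$$
Thus $\limsup_{y\to x}|Du(y)-Du(x)|/|y-x|<\infty$ for almost every $x\in\Omega$. By Stepanov's theorem, a map with this property is differentiable almost everywhere. ∎
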